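\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\distr}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\title[The sub-Riemannian diameter of 3-Sasakian manifolds]{A short proof of the universal diameter bound for 3-Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rizzi and Silveira showed that $\pi$ bounds the sub-Riemannian diameter of complete $3$-Sasakian manifolds of dimension $4d+3$ when $d>1$, and also when $d=1$ under a curvature assumption. We give an elementary proof, which consists in adding the second variations of four explicit vector fields on the hyperk\"ahler cone. It also yields their estimate for conjugate times. No curvature assumption is needed for $d=1$, and this answers a question of theirs.
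\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Sub-Riemannian geometry}
Let $\distr$ be a bracket-generating distribution on a connected Riemannian manifold $(M,g)$. Curves tangent to $\distr$ are called \emph{horizontal}, and the infimum of their lengths defines the \emph{sub-Riemannian distance}. We call $M$ \emph{complete} if this distance is complete, as happens whenever $g$ is.

The Hamiltonian of the structure is $H(\lambda)=\frac12\|\lambda|_\distr\|^2$, for $\lambda\in T^*M$. By a \emph{geodesic} we mean the projection $\gamma(t)$ of a trajectory $\lambda(t)$ of its flow on the level $H=1/2$. This is a smooth horizontal curve of unit speed. Its \emph{first conjugate time} $t_*(\gamma)$ is the first $t>0$ for which $t\lambda(0)$ is a critical point of the sub-Riemannian exponential map. We say that $\gamma:[0,T]\to M$ is a \emph{weak minimizer} if, in some $C^1$ neighborhood of $\gamma$, no horizontal curve with the same endpoints is shorter.

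The distribution is \emph{fat} if $\distr+[X,\distr]=TM$ wherever the horizontal field $X$ does not vanish. We use two textbook properties of fat structures (see \cite{Mon} and \cite[Chapters 3, 4, 8]{ABB}).
\begin{itemize}
\item[(F1)] If $M$ is complete, the distance between two distinct points is realized by a geodesic.
\item[(F2)] If $T<t_*(\gamma)$, then $\gamma|_{[0,T]}$ is a weak minimizer.
\end{itemize}
Only (F1) is needed for the diameter bound.

\subsection{3-Sasakian structures}
A Riemannian manifold $(M,g)$ of dimension $4d+3$ is \emph{$3$-Sasakian} if its cone
\[
C=(0,\infty)\times M,\qquad \langle\cdot,\cdot\rangle=dr^2+r^2g,
\]
is hyperk\"ahler. This standard definition is equivalent to the one by three contact metric structures \cite{BG}. It means that the quaternions $\HH=\mathrm{span}\{1,I,J,K\}$ act on $TC$ from the left, with $|qY|=|q||Y|$, and that the action is parallel for the Levi-Civita connection $\nabla$ of $C$. Imaginary quaternions act by skew-symmetric maps. As on every cone, the radial field $N=r\partial_r$ satisfies
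\begin{equation}\label{eq:N}
\nabla_YN=Y,\qquad Y\in TC.
\end{equation}

We identify $M$ with the hypersurface $\{r=1\}$. Up to a sign convention, the Reeb fields are $IN,JN,KN$. The sub-Riemannian structure is the restriction of $g$ to
\[
\distr=(\HH N)^\perp .
\]
For horizontal fields $X,Y$ and $\alpha\in\im\HH$, \eqref{eq:N} gives $\langle[X,Y],\alpha N\rangle=-2\langle\alpha X,Y\rangle$. Taking $Y=IX,JX,KX$, we see that $\distr$ is fat. The \emph{vertical part} of a covector is
\[
h(\lambda)=\sum_{\alpha=I,J,K}\lambda(\alpha N)\,\alpha\in\im\HH .
\]

\subsection{Sharp estimates for the diameter and conjugate points}
Let $M$ be a complete $3$-Sasakian manifold of dimension $4d+3$, with $d\ge1$.

\begin{theorem}[Universal diameter bound]\label{t:diam}
The sub-Riemannian diameter of $M$ is at most $\pi$.
\end{theorem}

\begin{theorem}[First conjugate time]\label{t:conj}
Let $\gamma$ be a geodesic whose initial covector has vertical part $v$. Then $t_*(\gamma)\le\pi$. If $d>1$, then $t_*(\gamma)\le\pi/\sqrt{1+|v|^2}$.
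\end{theorem}

\begin{example*}[Quaternionic Hopf fibration]
The round sphere $\mathbb{S}^{4d+3}$ is $3$-Sasakian, with cone $\HH^{d+1}\setminus\{0\}$. Every curve between antipodal points has length at least $\pi$. Hence Theorem~\ref{t:diam} is sharp for each $d\geq 1$.
\end{example*}

Both theorems follow from one statement.

\begin{proposition}\label{p:main}
Let $\gamma:[0,T]\to M$ be a geodesic whose initial covector has vertical part $v$, and assume that $\gamma$ is a weak minimizer.
\begin{itemize}
\item[(i)] If $d>1$, then $T\le\pi/\sqrt{1+|v|^2}$.
\item[(ii)] For every $d\ge1$, one has $T\le\pi$.
\end{itemize}
\end{proposition}

\subsection{Comparison with recent literature}
For $d>1$, Theorems~\ref{t:diam} and~\ref{t:conj} are due to Rizzi and Silveira \cite[Corollaries 9, 10]{RS}. For $d=1$ they obtained the diameter bound assuming that the planes spanned by $X\in\distr$ and $\alpha X$, $\alpha\in\im\HH$, have sectional curvature at least $-1$ in $(M,g)$ \cite[Proposition 11]{RS}. They asked whether this assumption can be dropped. Their proof computes the canonical frame and curvature of Agrachev, Zelenko and Li, and then applies matrix Riccati comparison theorems for fat structures. That general theory is neither used nor reproved here.

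Barilari and Ivanov \cite{BI} extended the case $d>1$ to quaternionic contact manifolds by the same method. Grong \cite{Gro} went further, expressing the canonical curvature through affine connections. The closest work to ours, and the simplest earlier proof we know, is by Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV}. Following \cite{BGKT}, they apply index form comparison to a family of Riemannian metrics $g_\eps$, using adapted connections with torsion, and pass to the limit $\eps\to0$. These sharp bounds come from a trace over $4d-4$ horizontal directions, and there are none when $d=1$. In that case universal bounds larger than $\pi$ are known, see for example \cite[Corollary 3.20]{BGRV0}. To our knowledge the unconditional sharp bound is new.

The proof below needs no canonical frame, Riccati equation or approximation of the metric. It uses only the Levi-Civita connection of the cone, and the curvature cancels by the Bianchi identity.

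Several ingredients are classical. Summing second variations is Myers' argument \cite{Mye}, which Rumin \cite{Rum} and Hughen \cite{Hug} adapted to three-dimensional contact structures. For the description of geodesics as trajectories of a charged particle, see \cite{Mon}. Lemma~\ref{l:curv} is standard K\"ahler and cone geometry, and the case $Y=X$ of its part (b) is an identity of Tanno \cite{Tan}, also used in \cite{RS}. Our contribution is the computation on the cone and the choice of test fields in Section~\ref{s:all}.

\subsection*{Structure of the paper}
Section~\ref{s:var} derives the second-order necessary condition for a weak minimizer. Section~\ref{s:proofs} applies it to prove the results above.

\section{Second variation on the cone}\label{s:var}

\subsection{Curvature}
Let $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ be the curvature of $C$, and write $R(A,B,Y,Z)=\langle R(A,B)Y,Z\rangle$. For a fixed tangent vector $X$, consider the quadratic form
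\[
\rho(Y)=R(Y,X,X,Y).
\]

\begin{lemma}\label{l:curv}
For every vector $Y$ at the same point as $X$:
\begin{itemize}
\item[(a)] $\rho(Y+qN+cX)=\rho(Y)$ for all $q\in\HH$ and $c\in\R$;
\item[(b)] the quadratic form $q\mapsto\rho(qY)$ on $\HH$ has zero trace.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $R(A,B)$ commutes with $\HH$, and it kills $N$ by \eqref{eq:N}. So it kills $\HH N$, and (a) follows from the symmetries of $R$.

Pair symmetry also gives $R(IA,IB)=R(A,B)$. By the first Bianchi identity,
\[
R(X,IX,IY,Y)=-R(IX,IY,X,Y)-R(IY,X,IX,Y)=\rho(Y)+\rho(IY).
\]
Replace $Y$ by $JY$. The left side changes sign, because $J$ is an isometry which commutes with $R(X,IX)$ and anticommutes with $I$. The right side becomes $\rho(JY)+\rho(KY)$. Adding the two identities proves (b).
\end{proof}

\subsection{Geodesic equation and index form}
From now on $\gamma:[0,T]\to M$ is a geodesic with lift $\lambda(t)$, and $\rho$ is formed with $X=\dot\gamma$. A prime denotes the covariant derivative in $C$ along a curve, so that $N'=X$. Set
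\[
v=h(\lambda(0)),\qquad s=|v|,\qquad \omega=\sqrt{1+s^2},\qquad DY=Y'+vY.
\]
For any curve $c:[0,T]\to M$, horizontal or not, define
\[
\mathcal{A}(c)=\int_0^T\Big(\tfrac12|\dot c|^2+\langle vN,\dot c\rangle\Big)dt .
\]

\begin{lemma}\label{l:index}
The curve $\gamma$ is a critical point of $\mathcal{A}$ among all curves in $M$ with the same endpoints, and
\begin{equation}\label{eq:geo}
X'+2vX+N=0.
\end{equation}
The Hessian of $\mathcal{A}$ at $\gamma$ is
\begin{equation}\label{eq:Q}
Q(Y)=\int_0^T\big(|DY|^2-\omega^2|Y|^2-\rho(Y)\big)dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:N}, the fields $\alpha N$ with $\alpha\in\im\HH$ are Killing and satisfy $[\alpha N,\beta N]=(\beta\alpha-\alpha\beta)N$. Their flows therefore preserve $g$ and $\distr$, and Noether's theorem gives $h(\lambda(t))\equiv v$. It follows that $\lambda(t)$ is also a trajectory of the Hamiltonian
\[
H(\lambda)+\tfrac12|h(\lambda)-v|^2=\tfrac12|\lambda^\sharp-vN|^2,
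\]
where $\lambda^\sharp$ is the $g$-dual vector. This is the Legendre transform of the integrand of $\mathcal{A}$, so $\gamma$ is critical.

Let $\gamma_\eps$ be a smooth variation of $\gamma$ in $M$ with fixed endpoints, and put $X=\partial_t\gamma_\eps$, $Y=\partial_\eps\gamma_\eps$. Using \eqref{eq:N}, integration by parts and $\langle N,Y\rangle=0$, we find for every $\eps$
\begin{equation}\label{eq:first}
\frac{d}{d\eps}\mathcal{A}(\gamma_\eps)=\int_0^T\big(\langle X+vN,Y'\rangle+\langle vY,X\rangle\big)dt=-\int_0^T\langle X'+2vX+N,Y\rangle\,dt .
\end{equation}
Thus, at $\eps=0$, the vector $X'+2vX+N$ is normal to $M$. It is also orthogonal to $N$, since $\langle X',N\rangle=-|X|^2=-1$ and $X\perp vN$. This proves \eqref{eq:geo}.

Now differentiate \eqref{eq:first} at $\eps=0$. In view of \eqref{eq:geo},
\begin{align*}
Q(Y)&=-\int_0^T\langle Y''+R(Y,X)X+2vY'+Y,\,Y\rangle\,dt\\
&=\int_0^T\big(|Y'|^2+2\langle Y',vY\rangle-|Y|^2-\rho(Y)\big)dt .
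\end{align*}
Completing the square gives \eqref{eq:Q}.
\end{proof}

\subsection{Admissible fields}
The subspaces $\HH N$ and $\HH X$ are orthogonal. Hence a field along $\gamma$ tangent to $M$ can be written uniquely as
\[
Y=2aN+yX+Y^\perp,\qquad a(t)\in\im\HH,\quad y(t)\in\HH,\quad Y^\perp\perp\HH N\oplus\HH X .
\]
We call $Y$ \emph{admissible} if it is smooth, vanishes at $0$ and $T$, and satisfies
\begin{equation}\label{eq:adm}
\dot a=\im y .
\end{equation}

\begin{lemma}\label{l:nec}
If $\gamma$ is a weak minimizer, then $Q(Y)\ge0$ for every admissible $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be the Banach space of $C^1$ fields along $\gamma$ which are tangent to $M$ and vanish at both ends. For $Y\in\mathcal{B}$ put $\gamma_Y(t)=\mathrm{Exp}_{\gamma(t)}Y(t)$, where $\mathrm{Exp}$ is the Riemannian exponential map of $(M,g)$. This curve is horizontal exactly when
\[
\Phi(Y):=\frac12\sum_{\alpha=I,J,K}\langle\alpha N,\dot\gamma_Y\rangle\,\alpha\in C^0([0,T],\im\HH)
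\]
vanishes. Both $\Phi(Y)$ and the integrand of $\mathcal{A}(\gamma_Y)$ are smooth functions of $(t,Y(t),Y'(t))$. So $\Phi$ and $Y\mapsto\mathcal{A}(\gamma_Y)$ are smooth near $0\in\mathcal{B}$.

The variation of $\langle\alpha N,X\rangle$ in the direction $Y$ is
\[
\langle\alpha Y,X\rangle+\langle\alpha N,Y'\rangle=\frac{d}{dt}\langle\alpha N,Y\rangle-2\langle\alpha X,Y\rangle=2\langle\alpha,\dot a-y\rangle .
\]
Hence $d_0\Phi(Y)=\dot a-\im y$. This map has a bounded right inverse. Indeed, fix a smooth function $\chi$ with integral $1$ and $\chi(0)=\chi(T)=0$. Given $b\in C^0([0,T],\im\HH)$, take
\[
y(t)=-\chi(t)\int_0^Tb,\qquad a(t)=\int_0^t(b+y),\qquad Y^\perp=0 .
\]

By the implicit function theorem, for each admissible $Y$ there is a curve $Y_\eps=\eps Y+O(\eps^2)$ in $\Phi^{-1}(0)$. The curves $\gamma_{Y_\eps}$ are horizontal, so for small $\eps$ their length is at least $T$. By the Cauchy--Schwarz inequality,
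\[
\mathcal{A}(\gamma_{Y_\eps})=\frac12\int_0^T|\dot\gamma_{Y_\eps}|^2dt\ge\frac T2=\mathcal{A}(\gamma).
\]
Since $\gamma$ is critical, the left side equals $\mathcal{A}(\gamma)+\frac12\eps^2Q(Y)+o(\eps^2)$.
\end{proof}

\section{Proof of the results}\label{s:proofs}

Let $\gamma:[0,T]\to M$ be as in Proposition~\ref{p:main}, and set $\kappa=\pi/T$. For each part of the proposition we apply Lemma~\ref{l:nec} to four fields whose curvature terms add up to zero.

\subsection{Proof of Proposition~\ref{p:main}(i)}
By $N'=X$ and \eqref{eq:geo}, the rank $8$ bundle $\HH N\oplus\HH X$ is parallel along $\gamma$. Since $\dim C=4d+4>8$, there is a parallel unit field $P$ orthogonal to it. The fields
\[
Y_q=\sin(\kappa t)\exp(-tv)\,qP,\qquad q=1,I,J,K,
\]
are admissible, with $a=y=0$, and $DY_q=\kappa\cos(\kappa t)\exp(-tv)\,qP$. The four quaternions $\exp(-tv)q$ form an orthonormal basis of $\HH$, so $\sum_q\rho(Y_q)=0$ by Lemma~\ref{l:curv}(b). Therefore
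\[
0\le\sum_qQ(Y_q)=4\int_0^T\big(\kappa^2\cos^2(\kappa t)-\omega^2\sin^2(\kappa t)\big)dt=2T(\kappa^2-\omega^2),
\]
that is, $T\le\pi/\omega$. \qed

\subsection{Proof of Proposition~\ref{p:main}(ii)}\label{s:all}
This time we take the fields inside $\HH N\oplus\HH X$. Let $U=N+vX$. From $N'=X$ and \eqref{eq:geo} we get
\begin{equation}\label{eq:UX}
DX=-U,\qquad DU=\omega^2X,\qquad |U|=\omega,\qquad\langle U,X\rangle=0 .
\end{equation}

\begin{lemma}\label{l:test}
Let $e(t)$ be a curve of unit imaginary quaternions with $\dot e=ev-ve$. Let $f$ be a smooth real function such that $f$ and $\dot f$ vanish at $0$ and $T$. Then $Y=e(2fU+\dot fX)$ is admissible, with $a=fe$, and
\[
Q(Y)=\int_0^T\big(\ddot f^2-4\omega^2\dot f^2-\rho(\dot aX)\big)dt .
\]
\end{lemma}

\begin{proof}
We have $Y=2aN+yX$ with $a=fe$ and $y=\dot fe+2fev$. Since $2\im(ev)=ev-ve=\dot e$, condition \eqref{eq:adm} holds. Lemma~\ref{l:curv}(a) then gives $\rho(Y)=\rho(\dot aX)$.

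The equation for $e$ says that $D(eZ)=e\,DZ$ for every field $Z$. By \eqref{eq:UX},
\[
DY=e\big(\dot fU+(\ddot f+2\omega^2f)X\big),
\]
and hence
\[
|DY|^2-\omega^2|Y|^2=\omega^2\dot f^2+(\ddot f+2\omega^2f)^2-\omega^2(4\omega^2f^2+\dot f^2)=\ddot f^2+4\omega^2f\ddot f .
\]
Integrate the last term by parts.
\end{proof}

Choose a positively oriented orthonormal basis $e_1(0),e_2(0),e_3(0)$ of $\im\HH$ with $v=se_1(0)$. The curves $e_m(t)=\exp(-tv)e_m(0)\exp(tv)$ remain orthonormal and solve $\dot e=ev-ve$. Explicitly,
\[
\dot e_1=0,\qquad\dot e_2=-2se_3,\qquad\dot e_3=2se_2 .
\]
To cancel the curvature, the three directions must receive equal weights. Since $e_2,e_3$ rotate with angular speed $2s$ while $e_1$ is fixed, we let the coefficient of $e_1$ oscillate at that rate. Put $F=\sin^2(\kappa t)$, and let $Y_1,\dots,Y_4$ be the fields of Lemma~\ref{l:test} with
\[
a_1=F\cos(2st)\,e_1,\qquad a_2=F\sin(2st)\,e_1,\qquad a_3=Fe_2,\qquad a_4=Fe_3 .
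\]
The functions $f_1=F\cos(2st)$ and $f_2=F\sin(2st)$ satisfy
\begin{equation}\label{eq:f}
\dot f_1^2+\dot f_2^2=\dot F^2+4s^2F^2,\qquad \ddot f_1^2+\ddot f_2^2=(\ddot F-4s^2F)^2+16s^2\dot F^2 .
\end{equation}
Moreover $\dot a_3=\dot Fe_2-2sFe_3$ and $\dot a_4=\dot Fe_3+2sFe_2$, so the mixed terms in $\rho(\dot a_3X)+\rho(\dot a_4X)$ cancel. Thus
\[
\sum_{m=1}^4\rho(\dot a_mX)=(\dot F^2+4s^2F^2)\big(\rho(e_1X)+\rho(e_2X)+\rho(e_3X)\big)=0,
\]
by Lemma~\ref{l:curv}(b) and $\rho(X)=0$. Lemma~\ref{l:test} and \eqref{eq:f} now give
\begin{align*}
\sum_{m=1}^4Q(Y_m)&=\int_0^T\Big((\ddot F-4s^2F)^2+16s^2\dot F^2+2\ddot F^2-4(1+s^2)(3\dot F^2+4s^2F^2)\Big)dt\\
&=\int_0^T\Big(3\ddot F^2+12(s^2-1)\dot F^2-16s^2F^2\Big)dt,
\end{align*}
where we used $\int F\ddot F=-\int\dot F^2$. The mean values of $F^2$, $\dot F^2$ and $\ddot F^2$ on $[0,T]$ are $3/8$, $\kappa^2/2$ and $2\kappa^4$. Therefore
\[
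0\le\sum_{m=1}^4Q(Y_m)=6T\big(\kappa^4+(s^2-1)\kappa^2-s^2\big)=6T(\kappa^2+s^2)(\kappa^2-1).
\]
Hence $\kappa\ge1$, that is, $T\le\pi$. \qed

\subsection{Proof of Theorems~\ref{t:diam} and~\ref{t:conj}}
By (F1), two distinct points are joined by a minimizing geodesic, and its length is at most $\pi$ by Proposition~\ref{p:main}. This proves Theorem~\ref{t:diam}. By (F2), Proposition~\ref{p:main} applies to $\gamma|_{[0,T]}$ for every $T<t_*(\gamma)$. This proves Theorem~\ref{t:conj}. \qed

\end{document}
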